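# The phase transition of reinforced Galton–Watson processes is discontinuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the survival of the reinforced Galton–Watson process of Bertoin and Mallein. It proves their conjecture that the process can die out almost surely while its mean grows exponentially. Unlike an ordinary Galton–Watson process, the reinforced process survives with positive probability at its critical point, and it even grows exponentially there. We determine the almost sure growth rate on the whole survival event and decide when it equals the Malthusian exponent. We also show that the subcritical extinction rate has an essential singularity at the critical point.

## 1. Introduction

### 1.1 The model and previous results

Fix $q\in(0,1)$ and a finitely supported probability measure $\nu$ on $\mathbb Z_+$. The ancestor has a $\nu$-distributed number of children. Every other individual, with probability $q$, has as many children as a uniformly chosen forebear. With probability $1-q$, its number of children is an independent sample from $\nu$. Let $Z(n)$ be the size of generation $n$. *Survival* is the event that $Z(n)>0$ for all $n$.

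Put
$$S=\{j\ge1:\nu_j>0\},\qquad k=\max S,\qquad a_j=(1-q)\nu_j/q .$$
**We assume throughout that $\#S\ge2$.** If $\#S=1$, the process is an ordinary Galton–Watson process from generation 1 onwards.

Bertoin and Mallein [BM1] proved that $\mathbb E Z(n)$ is asymptotic to a constant times $m^n$, where
$$m=\frac{q}{\int_0^{1/k}\Pi(s)\,ds},\qquad \Pi(s)=\prod_{j\in S}(1-sj)^{a_j}.$$
They conjectured that almost sure extinction can occur with $m>1$, and they restated the conjecture in [BM2]. To our knowledge, the best previous results on survival and pathwise growth are the following.

* Extinction is almost sure if $m\le1$ [BM2].
* Survival is possible if $qk\ge1$, or if $qk<1$ and $\sum_j(1-q)j\nu_j/(1-qj)>1$ [BM2]. A more general sufficient condition is obtained in [BM3] by studying empirical offspring distributions along lines of descent.
* Let $m_*=k(q+(1-q)\nu_k)$. If $m_*>1$ and the ancestor has $k$ children, then $m^{-n}Z(n)$ converges in $L^1$. The limit is positive exactly when there is an infinite line of descent whose members all have $k$ children. If $m_*\le1$, then $m^{-n}Z(n)\to0$ in probability [BM2].

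These results leave open the survival threshold, the behaviour at the threshold, and the growth rate on the survival event.

### 1.2 Results

Let $\Delta$ be the simplex of probability vectors on $S$, let $e_j$ be its vertices, and let $|\cdot|$ be the $\ell^1$ norm. For $\mu,v\in\Delta$ define
$$p_j(\mu)=q(\mu_j+a_j),\qquad L(\mu,v)=\sum_{j\in S}v_j\log\frac{j\,p_j(\mu)}{v_j},$$
$$\Lambda(\mu)=L(\mu,\mu),\qquad \lambda=\max_\Delta\Lambda .$$
Let $\mathsf T:[0,1/e]\to[0,1]$ be the inverse of $u\mapsto ue^{-u}$. Then (see §2.1)
$$e^\lambda=\min_{0<z\le 1/(ek)}\ \frac{q}{ez}\exp\Big(\sum_{j\in S}a_j\mathsf T(jz)\Big).\tag{1.1}$$

**Theorem 1 (survival).** *The process survives with positive probability if and only if $\lambda\ge0$. Moreover, $\lambda<\log m$ always holds.*

*Consequently, for every $\nu$ with mean less than $1$, there is $q_c\in(0,1)$ such that the survival probability is zero for $q<q_c$ and positive for $q\ge q_c$. In particular, it is discontinuous at $q_c$. For all $q<q_c$ close enough to $q_c$, extinction is almost sure although $\mathbb EZ(n)$ grows exponentially.*

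Survival for $\lambda>0$ comes from the mechanism of [BM3]. We claim no novelty for that implication, or for the functional $\Lambda$ and its maximisation. The new parts of Theorem 1 are extinction for all $\lambda<0$, survival at $\lambda=0$, and their consequences.

A *path* on an interval of $[0,\infty)$ is a Lipschitz map $x$ into $\mathbb R_+^S$ with $|x(t)|=t$ and $\dot x(t)\in\Delta$ almost everywhere. Put
$$F_x(s,t)=\int_s^tL\big(x(u)/u,\dot x(u)\big)\,du,\qquad F_x(t)=F_x(0,t).$$

**Theorem 2 (growth).** *Suppose $\lambda\ge0$. Almost surely on survival,*
$$\lim_{n\to\infty}\frac{\log Z(n)}n=\gamma:=\max\{F_x(1):\ x\text{ a path on }[0,1],\ F_x(t)\ge0\text{ for all }t\},$$
*and the genealogical tree has branching number $e^\lambda$. We have*
$$\lambda<\gamma\le\log m,\qquad\text{and}\qquad \gamma=\log m\iff m_*\ge1 .$$
*In particular, $0<\gamma<\log m$ when $\lambda=0$.*

The function $\Lambda$ has a unique maximiser $\mu^*$. Define
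$$\theta_j=\frac{\mu_j^*}{\mu_j^*+a_j},\qquad W_j=\frac{\mu_j^*}{(1-\theta_j)^2},\qquad \frac1{2\kappa}=\min_{b\in\mathbb R}\sum_jW_j(\theta_j-b)^2 .$$

**Theorem 3 (extinction rate).** *Suppose $\lambda<0$. Then*
$$\lim_{n\to\infty}-\frac1n\log\mathbb P(Z(n)>0)=\psi:=\min_{x}\max_{0\le t\le1}\big(-F_x(t)\big)>0,$$
*where $x$ ranges over paths on $[0,1]$. If $\nu$ has mean less than $1$, then as $q\uparrow q_c$,*
$$\psi=\exp\left(-\frac{\pi+o(1)}{\sqrt{\kappa(q_c)\,\lambda'(q_c)\,(q_c-q)}}\right).$$

The three theorems also hold, with the same proofs, if the ancestor has a fixed number $\ell\in S$ of children.

**Example.** Take $S=\{1,2\}$ and $\nu_1=\nu_2=q/(1-q)$, with $q\le1/3$. Then $m=24q/5$, $e^\lambda\approx4.767\,q$ and $m_*=4q$. The mean grows exponentially for $q>5/24\approx0.2083$. Survival begins at $q\approx0.2098$. The population attains the Malthusian rate only for $q\ge1/4$.

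### 1.3 Method

Functionals such as $F_x$ govern the large deviations of reinforced chains [BW]. The principle that a population can follow a path only while the expected number of followers stays large is familiar from inhomogeneous branching Brownian motion and branching random walks [BBHHR, Ma]. We prove the versions we need, because the critical case requires quantitative errors.

There are two further ingredients.

1. A Lyapunov identity (Lemma 2.1) locates the threshold. Near the threshold it reduces the problem to the equation $f'=\lambda-\kappa f^2$ in logarithmic time. At $\lambda=0$ this equation has a rest point that attracts from one side, which explains critical survival. Compare the touchpoints of urn processes in [Pe].
2. An insertion argument (§5) passes from "with positive probability" to "almost surely on survival". The usual zero–one argument is unavailable, since types never recur and their survival probabilities need not be bounded below.

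Constants $c,C>0$ and those in $O(\cdot)$ depend only on $(\nu,q)$ unless stated otherwise.

## 2. The variational problem

### 2.1 Basic facts

The function $L$ is continuous and jointly concave on $\Delta^2$, by joint convexity of relative entropy. Since $p_j\ge qa_j>0$, it is Lipschitz in $\mu$, uniformly in $v$. Hence $x\mapsto F_x(s,t)$ is concave.

If two paths have the same velocity on $[s,t]$, with $s>0$, then
$$|F_x(s,t)-F_y(s,t)|\le C|x(s)-y(s)|\log(t/s).\tag{2.1}$$
Jensen's inequality gives
$$F_x(s,t)\le(t-s)\,L\Big(\frac{x(s)}s,\frac{x(t)-x(s)}{t-s}\Big)+C\frac{(t-s)^2}s .\tag{2.2}$$
If $x$ is affine on $[s,t]$, the reverse inequality holds with $-C$ in place of $C$. The rescaled path $Tx(\cdot/T)$ has functional $TF_x(\cdot/T)$.

The paths on $[0,1]$ form a compact set in the uniform topology, and $x\mapsto F_x(t)$ is upper semicontinuous. Indeed, uniform convergence of paths implies weak $L^2$ convergence of velocities. The part of $L$ that is linear in $v$ passes to the limit. The integrated entropy is concave and strongly continuous, hence weakly upper semicontinuous. Therefore the minimum defining $\psi$ is attained. So is the maximum defining $\gamma$ when $\lambda\ge0$, since the path $t\mu^*$ then satisfies the constraint.

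The $j$th summand of $\Lambda$ has derivative $+\infty$ at $0$, and its second derivative is
$$-\frac{a_j^2}{\mu_j(\mu_j+a_j)^2}\le-c.$$
So the maximiser $\mu^*$ is unique, has positive coordinates, and depends smoothly on $q$. Also
$$\Lambda(\mu)\le\lambda-c|\mu-\mu^*|^2.\tag{2.3}$$
In particular, $\log m_*=\Lambda(e_k)<\lambda$.

The Lagrange condition at $\mu^*$ reads $\theta_je^{-\theta_j}=jz$ for some $z>0$. Thus the $\theta_j=\mathsf T(jz)$ are distinct, and $0<\kappa<\infty$. This is where $\#S\ge2$ is used. Since $\mu_j^*=a_j\theta_j/(1-\theta_j)$,
$$\lambda=\log(q/z)-\theta\cdot\mu^*=\log(q/z)-1+\sum_ja_j\mathsf T(jz).$$
The derivative of the last expression with respect to $\log z$ is $-1+\sum_ja_j\mathsf T(jz)/(1-\mathsf T(jz))$. It is increasing and vanishes at our $z$. This proves (1.1).

### 2.2 A Lyapunov identity

Define the continuous convex function
$$U(\mu)=\sum_j\int_{\mu_j^*}^{\mu_j}\log\frac{s}{qj(s+a_j)}\,ds,\qquad\mu\in\Delta .$$
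Let $D(v\|\mu)=\sum_j v_j\log(v_j/\mu_j)$. If $\mu$ has positive coordinates, direct substitution gives
$$L(\mu,v)=\Lambda(\mu)-\nabla U(\mu)\cdot(v-\mu)-D(v\|\mu).\tag{2.4}$$
Write $\xi=\mu-\mu^*$. Since $\partial_jU(\mu^*)=\theta_j+\log(z/q)$,
$$\theta\cdot\xi\le U(\mu)\le\theta\cdot\xi+C|\xi|^2.\tag{2.5}$$
Taylor's formula and the Cauchy–Schwarz inequality give, for small $\xi$,
$$\lambda-\Lambda(\mu)=\tfrac12\sum_j\xi_j^2/W_j+O(|\xi|^3),\qquad \tfrac12\sum_j\xi_j^2/W_j\ge\kappa(\theta\cdot\xi)^2 .\tag{2.6}$$
Let $b$ attain the minimum defining $\kappa$, and put $\zeta_j=2\kappa W_j(\theta_j-b)$. Then $\sum_j\zeta_j=0$, $\theta\cdot\zeta=1$, and $\zeta$ gives equality in the last inequality. By (2.4), for small real $f$ and $g$,
$$L\big(\mu^*+f\zeta,\ \mu^*+(f+g)\zeta\big)=\lambda-\kappa f^2-g+O(|f|^3+|fg|+g^2).\tag{2.7}$$

Along a path $x$ we write $\mu=x(t)/t$ and $v=\dot x(t)$. A prime denotes differentiation with respect to $\tau=\log t$, so $\mu'=v-\mu$. For a path of the form $t(\mu^*+f(\tau)\zeta)$, formula (2.7) applies with $g=f'$.

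**Lemma 2.1.** *Let $x$ be a path starting at time $0$, and let $b\ge0$. Put $h=(b+F_x(t))/t$ and $B=U(\mu)+h$. Then $B$ is locally absolutely continuous in $\tau$, and almost everywhere*
$$B'=\Lambda(\mu)-D(v\|\mu)-h\ \le\ \lambda-c(|\xi|^2+|\xi'|^2)-h.\tag{2.8}$$
*If $b=0$, then $B$ is bounded.*

*Proof.* The coordinates of $x$ are nondecreasing. So time splits into finitely many intervals, in the interior of which each coordinate is either positive or identically zero. On each of them, (2.4) holds with sums restricted to the positive coordinates. Together with $h'=L(\mu,v)-h$, this gives the identity. Its integrated form extends across the endpoints, because $B$ is continuous and $D\ge0$. The inequality follows from (2.3) and Pinsker's inequality. The last claim holds because $L$ and $U$ are bounded. ∎

### 2.3 The unconstrained problem

**Lemma 2.2.** *The maximum of $F_x(1)$ over all paths on $[0,1]$ is $\log m$. Every maximiser satisfies $F_x(t)\ge t\log m_*$ for all $t$, and $F_x(t)/t\to\log m_*$ as $t\downarrow0$.*

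*Proof.* Let $J(s)=\int_s^{1/k}\Pi$. For $t\in(0,1]$, define $s\in[0,1/k)$ by $J(s)=tJ(0)$, and set
$$\alpha_j(t)=\frac{jJ(s)}{(1-sj)\Pi(s)},\qquad\varphi=\sum_ja_j\alpha_j-1.$$
These are reparametrisations of the generating functions in [BM1]. From $s'=-J/\Pi$ we get
$$\alpha_j'=-\alpha_j(\alpha_j+\varphi),\qquad\alpha_j(1)=qj/m.\tag{2.9}$$
The factors of $\Pi$ with $j<k$ are positive and decreasing on $[0,1/k]$. Hence
$$\frac{J(s)}{\Pi(s)}\le\frac{1-sk}{k(1+a_k)},$$
and the two sides are asymptotically equivalent as $s\uparrow1/k$. Since $m_*=qk(1+a_k)$, it follows that
$$\alpha_j\le\frac{qj}{m_*}\le\frac1{1+a_k},\qquad\lim_{t\downarrow0}\alpha_j(t)=\frac{\mathbf 1_{\{j=k\}}}{1+a_k}.\tag{2.10}$$

For a path $x$, put $\Gamma(t)=\sum_jx_j(t)\log(qj/\alpha_j(t))$ and $r_j=\alpha_j(\mu_j+a_j)$. Then $\Gamma(1)=\log m$. Also $\Gamma(0+)=0$, because (2.9) gives $|\log\alpha_j|\le C(1+|\log t|)$. By (2.9) again,
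$$\dot\Gamma-L(\mu,v)=\sum_j\Big(v_j\log\frac{v_j}{r_j}-v_j+r_j\Big)\ge0 .$$
So $F_x(1)\le\log m$, with equality exactly when $v=r$ almost everywhere. In that case (2.10) gives $F_x(t)=\Gamma(t)\ge t\log m_*$. It also gives $v\to e_k$ as $t\downarrow0$, so $F_x(t)/t\to L(e_k,e_k)=\log m_*$.

It remains to construct a path with $v=r$. Since $1-\alpha_j\ge c$, the linear equation
$$\mu_j'=-(1-\alpha_j)\mu_j+a_j\alpha_j$$
has a bounded nonnegative solution on $\tau\in(-\infty,0]$. Then $x=t\mu$ satisfies $x(0)=0$ and $\dot x=r$. For $R=\sum_jr_j$, (2.9) gives $R'=-(\varphi+1)(R-1)$. As $\tau\to-\infty$, the function $R$ stays bounded and $\varphi+1\to a_k/(1+a_k)>0$. This forces $R\equiv1$, so $x$ is a path. ∎

### 2.4 Nearly optimal paths starting from $\mu^*$

**Lemma 2.3.** *Suppose $\lambda\ge0$. Then $\gamma>\lambda$. For every $\varepsilon>0$ there are $t_0\in(0,1)$, $c_1>0$ and a path $y$ on $[t_0,1]$ such that*
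$$y(t_0)=t_0\mu^*,\qquad F_y(t_0,t)\ge c_1(t-t_0)\ \text{ for all }t,\qquad F_y(t_0,1)\ge\gamma-\varepsilon .$$

*Proof.* Let $x$ attain $\gamma$. Use the notation of Lemma 2.1 with $b=0$, so that $h\ge0$.

We first show that
$$B\le-c|\xi|^2\qquad\text{if }\lambda=0.\tag{2.11}$$
By (2.8) and the boundedness of $B$, the function $|\xi|^2+h$ is integrable on $(-\infty,0]$. So $\xi$, $h$ and $B$ tend to $0$ along some sequence $\tau\to-\infty$. Since $(|\xi|^2)'\le|\xi|^2+|\xi'|^2$, (2.8) also shows that $B+c|\xi|^2$ is nonincreasing. This proves (2.11).

Fix $\delta\in(0,1)$. For small $\beta>0$ put
$$\tau_0=-(1-\delta)/\beta,\qquad t_0=e^{\tau_0},\qquad\phi=\beta(\tau-\tau_0)\in[0,1-\delta].$$
Let $y^1(t)=t(\mu^*+\phi\xi)$ on $[t_0,1]$. Its velocity is $\phi v+(1-\phi)\tilde v$, where $\tilde v=\mu^*+\beta\xi/(1-\phi)$. For small $\beta$ we have $\tilde v\in\Delta$, so $y^1$ is a path. By concavity and (2.4), the integrand of $F_{y^1}$ is at least
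$$\phi L(\mu,v)+(1-\phi)L(\mu^*,\tilde v)\ge\phi L(\mu,v)+\delta\lambda-\beta\,\theta\cdot\xi-C\beta^2|\xi|^2/\delta .$$
Integrate the first term by parts, and use $\theta\cdot\xi+h\le B$, which follows from (2.5). This gives
$$F_{y^1}(t_0,t)\ge\phi F_x(t)+\int_{t_0}^t\big(\delta\lambda-\beta B-C\beta^2|\xi|^2/\delta\big)\,du .$$
For small $\beta$ the integrand is nonnegative. If $\lambda>0$, this holds because $B$ is bounded. If $\lambda=0$, it follows from (2.11). Fix such a $\beta$. Then $F_{y^1}(t_0,\cdot)\ge0$ and $F_{y^1}(t_0,1)\ge(1-\delta)\gamma$.

Next let $y^2(t)=t(\mu^*-\beta_1(\tau-\tau_0)\zeta)$ on $[t_0,1]$. For small $\beta_1>0$ this is a path, and by (2.7) its integrand is at least $\lambda+\beta_1/2$. Following $t\mu^*$ until time $t_0$ and then $y^2$ shows that $\gamma>\lambda$.

Finally take $y=(1-\delta)y^1+\delta y^2$. By concavity, $F_y(t_0,t)\ge\delta\beta_1(t-t_0)/2$ and $F_y(t_0,1)\ge(1-\delta)^2\gamma$. Choose $\delta$ small. ∎

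## 3. Counting individuals along paths

The *type* of an individual in generation $n\ge1$ is the vector $x\in\mathbb Z_+^S$, where $x_j$ counts its forebears with $j$ children. Thus $|x|=n$. Its *profile* is $\bar x=x/|x|$. With probability $p_j(\bar x)$ it has $j$ children, all of type $x+e_j$. With the remaining probability it has none. Given the process up to generation $n$, the subtrees rooted in that generation are independent, and their laws depend only on the types of their roots.

The *word* of a descendant $r$ generations later is the sequence $w\in S^r$ of offspring numbers along the line leading to it. An individual of type $x$ has on average
$$M_x(w)=\prod_{i=1}^rw_i\,p_{w_i}\big(\overline{x+e_{w_1}+\dots+e_{w_{i-1}}}\big)$$
descendants with word $w$.

For $y\in\mathbb Z_+^S$ with $|y|=r\ge1$, let $N(x,y)$ be its number of descendants of type $x+y$. In $r$ steps the profile changes by at most $2r/|x|$. The number of words with letter counts $y$ is $\exp(-r\sum_j\bar y_j\log\bar y_j+O(\log(r+1)))$. Therefore
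$$N(x,y)\le k^r,\qquad\log\mathbb EN(x,y)=rL(\bar x,\bar y)+O\big(r^2/|x|+\log(r+1)\big).\tag{3.1}$$

The *skeleton* of an individual in generation $n$ is the path on $[0,n]$ that linearly interpolates the types along its line at times $0,1,4,\dots,\lfloor\sqrt n\rfloor^2$ and $n$. The type at time $0$ is $0$. A *ray* is an infinite line of descent, and its skeleton interpolates at all squares. Let $Z_x$ be the number of individuals with skeleton $x$.

**Lemma 3.1.** *There are at most $e^{C\sqrt n\log(n+1)}$ possible skeletons on $[0,n]$, and each satisfies*
$$\mathbb EZ_x\le\exp\big(F_x(n)+C\sqrt n\log(n+1)\big).\tag{3.2}$$
*Almost surely there is $A<\infty$ such that, for all $n\ge1$ and all skeletons $x$ present in generation $n$,*
$$Z_x\le\exp\big(F_x(n)+An^{2/3}\big),\qquad F_x(t)\ge-At^{2/3}\quad(0\le t\le n).\tag{3.3}$$

*Proof.* A skeleton has at most $\sqrt n+1$ pieces, which gives the count. On each piece after the first, apply (3.1) and the affine case of (2.2). A piece starting at $i^2$ has length at most $2i+1$, so it contributes an error $O(\log(n+1))$. This proves (3.2).

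Markov's inequality, a union bound and the Borel–Cantelli lemma give the first bound in (3.3). Applied to the ancestor in generation $i^2$, that bound yields $F_x(i^2)\ge-Ai^{4/3}$. Since $L$ is bounded, the second bound follows after increasing $A$. ∎

**Lemma 3.2.** *There is $n_0$ such that the following holds for all integers $n'>n\ge n_0$. Let $x$ be a path on $[n,n']$ with $x(n)\in\mathbb Z_+^S$. Suppose the positive integer $N$ satisfies*
$$\log N+F_x(n,t)\ge t^{2/3}\qquad(n\le t\le n').$$
*Then, with probability at least $1-e^{-\sqrt n}$, a population of $N$ independent individuals of type $x(n)$ has at least $N\exp(F_x(n,n')-(n')^{2/3})\ge1$ descendants in generation $n'$.*

*Proof.* Let $n=t_0<\dots<t_I=n'$, where the intermediate times are the squares in $(n,n')$. Then $r_i=t_{i+1}-t_i\le3\sqrt{t_i}$ and $i\le\sqrt{t_i}+1$.

Choose $y_i\in\mathbb Z_+^S$ with $|y_i|=r_i$ and within distance $\#S$ of $x(t_{i+1})-x(t_i)$. Put $x_i=x(n)+\sum_{l<i}y_l$, so that $|x_i-x(t_i)|\le C\sqrt{t_i}$. Entropy has modulus of continuity $O(\varepsilon\log(1/\varepsilon))$. Hence (3.1) and (2.2) show that $m_i=\mathbb EN(x_i,y_i)$ satisfies
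$$\log m_i\ge F_x(t_i,t_{i+1})-C\log t_i .$$
Put $N_i=N\prod_{l<i}(m_l/2)$. For large $n_0$,
$$\log N_i\ge\log N+F_x(n,t_i)-C\sqrt{t_i}\log t_i\ge\tfrac12t_i^{2/3}.$$

Suppose there are at least $N_i$ individuals of type $x_i$. We have $\operatorname{Var}N(x_i,y_i)\le k^{r_i}m_i$. By Chebyshev's inequality, the probability that they produce fewer than $N_{i+1}$ individuals of type $x_{i+1}$ is at most
$$\frac{4k^{r_i}}{N_im_i}=\frac{2k^{r_i}}{N_{i+1}}\le\exp(-t_i^{2/3}/4).$$
These probabilities sum to at most $e^{-\sqrt n}$ when $n_0$ is large. The lower bound on $N_I$ finishes the proof. ∎

## 4. Proofs of Theorems 1 and 3

Fix $\ell\in S$. For every $n$, generation $n$ contains an individual of type $ne_\ell$ with positive probability.

### 4.1 Extinction and its rate when $\lambda<0$

If $\psi=0$, some path satisfies $F_x\ge0$ on $[0,1]$. Lemma 2.1 with $b=0$ then gives a bounded function $B$ with $B'\le\lambda<0$ on $(-\infty,0]$. This is impossible, so $\psi>0$.

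By scaling, every skeleton $x$ on $[0,n]$ has $F_x(t)\le-\psi n$ for some $t\le n$. So if $Z(n)>0$, some individual in a generation $i^2\le n$ has a skeleton with $F_x(i^2)\le-\psi n+C\sqrt n$. By (3.2) and the count of skeletons,
$$\mathbb P(Z(n)>0)\le\exp\big(-\psi n+O(\sqrt n\log n)\big).$$
In particular, extinction is almost sure.

For the lower bound, let $x$ attain $\psi$. Let $y$ be the path on $[n_0,n]$ that starts at $n_0e_\ell$ and has the velocity of $nx(\cdot/n)$. By (2.1), $F_y(n_0,t)\ge-\psi n-C\log n$. For large $n$, Lemma 3.2 applies with $N=\lceil\exp(\psi n+2n^{2/3})\rceil$. By a union bound, a single individual of type $n_0e_\ell$ has descendants in generation $n$ with probability at least $1/(2N)$. This proves the first part of Theorem 3.

### 4.2 Survival when $\lambda\ge0$

Take $f(\tau)=1/(2\kappa\tau)$. For a large fixed $n\ge n_0$, the function $x(t)=t(\mu^*+f(\log t)\zeta)$ is a path on $[n,\infty)$. By (2.7), its integrand is
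$$\lambda-\frac1{4\kappa\tau^2}+\frac1{2\kappa\tau^2}+O(\tau^{-3})\ge\frac c{(\log t)^2}.$$
Let $y$ start at $ne_\ell$ and have the same velocity as $x$. By (2.1),
$$F_y(n,t)\ge\frac{c(t-n)}{(\log t)^2}-Cn\log t .$$
So $F_y(n,t)-t^{2/3}$ is bounded below on $[n,\infty)$, and one finite $N$ satisfies the hypothesis of Lemma 3.2 for every $n'$.

Letting $n'\to\infty$, the descendants of $N$ independent individuals of type $ne_\ell$ survive with positive probability. Hence so do the descendants of one such individual.

### 4.3 The remaining claims of Theorem 1

The path $x(t)=t\mu^*$ has $F_x(t)/t=\lambda>\log m_*$. By Lemma 2.2 it is not an unconstrained maximiser. Thus $\lambda<\log m$.

Now suppose $\nu$ has mean less than 1, so that $\nu_0>0$. Differentiating in $q$ at the maximiser and applying Cauchy–Schwarz,
$$\lambda'(q)=\frac1{1-q}\Big(\sum_j\frac{(\mu_j^*)^2}{p_j(\mu^*)}-1\Big)\ge\frac1{1-q}\Big(\frac1{1-(1-q)\nu_0}-1\Big)>0 .$$
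As $q\downarrow0$, we have $\lambda\to\log\sum_jj\nu_j<0$. For $q>1/k$, we have $\lambda>\log m_*>0$. So $\lambda$ has a unique zero $q_c$.

At $q_c$ we have $m>e^\lambda=1$. Since $m$ is continuous in $q$, it exceeds $1$ in a neighbourhood of $q_c$. Theorem 1 is proved. ∎

### 4.4 The essential singularity

The constants in §§2.1–2.2 are uniform for $q$ near $q_c$. Since $\lambda'(q_c)>0$, it suffices to prove
$$\log(1/\psi)\sim\frac{\pi}{\sqrt{\kappa|\lambda|}}\qquad(q\uparrow q_c).$$
Fix $\varepsilon\in(0,1)$.

*Lower bound.* Let $f$ solve $f'=-(1+\varepsilon)(|\lambda|+\kappa f^2)$, decreasing from $f_0>0$ to $-f_0$. This takes time
$$T=\frac{2\arctan\big(f_0\sqrt{\kappa/|\lambda|}\big)}{(1+\varepsilon)\sqrt{\kappa|\lambda|}} .$$
Consider the path with $\mu=\mu^*+f\zeta$ for $\tau\in[-T,0]$, and with $\mu$ constant before that. By (2.7), its integrand on $[-T,0]$ is
$$(|\lambda|+\kappa f^2)\big(\varepsilon+O(f_0+|\lambda|)\big).$$
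This is nonnegative if $f_0=f_0(\varepsilon)$ and $|\lambda|$ are small. Hence $\psi\le Ce^{-T}$, and
$$\liminf_{q\uparrow q_c}\sqrt{\kappa|\lambda|}\,\log(1/\psi)\ge\frac\pi{1+\varepsilon}.$$

*Upper bound.* Apply Lemma 2.1 with $b=\psi$ to a path attaining $\psi$. For $\tau\in[\log\psi,0]$ we have $0\le h\le C$ and $|B|\le C$. Moreover,
$$-B'\ge|\lambda|+Q,\qquad\text{where }Q=\lambda-\Lambda(\mu)+h\ge c|\xi|^2+h .$$
When $Q$ is small, (2.5) and (2.6) give
$$|B|\le|\theta\cdot\xi|+CQ\le\sqrt{(Q+CQ^{3/2})/\kappa}+CQ .$$
So there is $Q_0=Q_0(\varepsilon)>0$ such that $Q\ge\min\{Q_0,(1-\varepsilon)\kappa B^2\}$. Separating variables,
$$\log\frac1\psi\le\int_{-C}^C\frac{du}{|\lambda|+\min\{Q_0,(1-\varepsilon)\kappa u^2\}}\le\frac{2C}{Q_0}+\frac\pi{\sqrt{(1-\varepsilon)\kappa|\lambda|}} .$$
Let $q\uparrow q_c$ and then $\varepsilon\downarrow0$. Theorem 3 is proved. ∎

## 5. A surviving population has rays near $\mu^*$

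Let $E_r$ be the event that, along some ray, the profile is within distance $r$ of $\mu^*$ at all large times. By König's lemma, $E_2$ is the survival event.

**Proposition 5.1.** *Suppose $\lambda\ge0$. For every $r>0$, the event $E_r$ holds almost surely on survival.*

*Proof when $\lambda=0$.* Apply Lemma 2.1 with $b=0$ to the skeleton of any ray. By (3.3), $h\ge-Ae^{-\tau/3}$. Since $B$ is bounded, (2.8) gives $\int_0^\infty|\xi|^2d\tau<\infty$. As $\xi$ is Lipschitz in $\tau$, it tends to $0$. The type at time $t$ differs from the skeleton by $O(\sqrt t)$. So the profile converges to $\mu^*$ along every ray. ∎

For the rest of this section, assume $\lambda>0$. We insert letters into the words of rays, at a slowly increasing density, so as to move their profiles towards $\mu^*$. We show that this reduces the probability of finding such a ray by at most a constant factor, uniformly in the starting type.

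### 5.1 A comparison lemma

For $c,u_1,\dots,u_j\in[0,1]$,
$$1-\prod_i(1-cu_i)\ge c\Big(1-\prod_i(1-u_i)\Big).\tag{5.1}$$
Indeed, if each element of a nonempty set is kept with probability $c$, at least one is kept with probability at least $c$.

Given $f:S^d\to[0,1]$, mark each descendant with word $w\in S^d$ independently with probability $f(w)$. Let $\Phi_x(f)$ be the probability that an individual of type $x$ has a marked descendant. It is nondecreasing in $f$.

**Lemma 5.2.** *Let $x,y$ be types and let $c>0$. Suppose $cM_x(w)\le M_y(w)$ for all words of length at most $d$, including the empty word. Then*
$$\Phi_y(cfM_x/M_y)\ge c\,\Phi_x(f).$$

*Proof.* We use induction on $d$. The case $d=0$ is trivial. For $d\ge1$, put $u_j=\Phi_{x+e_j}(f(j\,\cdot))$, so that
$$\Phi_x(f)=\sum_jp_j(\bar x)\big(1-(1-u_j)^j\big).$$
The induction hypothesis applies to $x+e_j$ and $y+e_j$, with the constant $c_j=cp_j(\bar x)/p_j(\bar y)\le1$. Together with (5.1), it gives
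$$\Phi_y(cfM_x/M_y)\ge\sum_jp_j(\bar y)\big(1-(1-c_ju_j)^j\big)\ge c\,\Phi_x(f).\qquad∎$$

### 5.2 Regular words

Fix $r>0$. We choose parameters in this order: $\delta>0$ small, then $K$ large depending on $\delta$, then $n$ large depending on both. **Constants $C$ and those in $O(\cdot)$ do not depend on $r,\delta,K$ or $n$.**

Put $\eta=\delta^2$. For $\mu\in\Delta$, write $\hat\mu=(1-\delta)\mu+\delta\mu^*$. For $i\ge0$ define
$$t_i=\lfloor n(1+\eta)^i\rfloor,\qquad d_i=t_{i+1}-t_i,$$
$$\varepsilon_i=\min\Big\{\eta,\frac Kn(1+\eta^2)^i\Big\},\qquad A_i=\varepsilon_it_i .$$
For large $n$ we have $\eta t_i/2\le d_i\le2\eta t_i$ and $\varepsilon_id_i\ge K\eta/2$.

Fix a type $x$ with $|x|=n$. An infinite word determines types $X(t)$ for integers $t\ge n$, with $X(n)=x$. Cut the word into consecutive blocks $b_0,b_1,\dots$ of lengths $d_0,d_1,\dots$, and put
$$\mu^i=\overline{X(t_i)},\qquad v^i=\frac{X(t_{i+1})-X(t_i)}{d_i}.$$
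Call the word *regular* if
$$|\overline{X(t)}-\mu^*|\le r\quad(t\ge n),\qquad\sum_{l<i}d_lL(\mu^l,v^l)\ge-C_1(n+\eta t_i)\quad(i\ge0).\tag{5.2}$$

We can fix $C_1=C_1(\nu,q)$ so that, almost surely, every ray satisfies the second condition for all large starting generations $n$. To see this, let $y$ be the skeleton of the ray, so that $|y(t)-X(t)|\le C\sqrt t$. By (2.2) and the uniform continuity of $L$, for large $n$,
$$F_y(t_l,t_{l+1})\le d_l\big(L(\mu^l,v^l)+C\eta\big)\qquad(l\ge0).$$
On the other hand, (3.3) gives $F_y(n,t_i)\ge-Cn-\eta t_i$ for large $n$. Summing over $l<i$ gives the claim.

Let $u(x)$ be the probability that an individual of type $x$ starts a ray with a regular word. Let $g(x)$ be the probability that it starts a ray whose profile eventually stays within distance
$$r'=(1-\delta^3/2)\,r+C_2\delta^4$$
of $\mu^*$. The constant $C_2=C_2(\nu,q)$ is fixed in Step 4 below.

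**Lemma 5.3.** *For every small enough $\delta$ there is $c_0\in(0,1]$ such that $g(x)\ge c_0u(x)$ for all types $x$ with $|x|$ large enough.*

### 5.3 Proof of Lemma 5.3

After block $b_i$ of a regular word, we insert an arbitrary word with letter counts
$$\omega_i=\lfloor\varepsilon_id_i\hat v^i\rfloor,$$
rounded coordinatewise. Put $s_i=\sum_{l<i}\omega_l$ and $\eta_i=\eta+n/t_i$.

**Step 1: the total insertion.** The density $\varepsilon_i$ varies slowly:
$$\sum_{l<i}(\varepsilon_i-\varepsilon_l)d_l=\sum_{l<i}(\varepsilon_{l+1}-\varepsilon_l)(t_{l+1}-n)\le\eta^2\varepsilon_i\sum_{l<i}t_{l+1}\le C\eta A_i .\tag{5.3}$$
For large $K$ we have $\omega_l=\varepsilon_ld_l(\hat v^l+O(\eta))$. Also $\sum_{l<i}d_l\hat v^l=t_i\hat\mu^i-n\hat\mu^0$. Therefore
$$s_i=A_i\big(\hat\mu^i+O(\eta_i)\big),\qquad|s_i|\le A_i,\qquad|\omega_i|\le2\eta A_i .\tag{5.4}$$

**Step 2: the gain in expected numbers.** Define
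$$G_i=\log\frac{M_{X(t_i)+s_i}(b_i)}{M_{X(t_i)}(b_i)}+\log\Big(\tfrac12\,\mathbb EN\big(X(t_{i+1})+s_i,\ \omega_i\big)\Big).$$
This depends only on the blocks $b_0,\dots,b_i$.

For $t_i\le t\le t_{i+1}$, (5.4) gives
$$\overline{X(t)+s_i}-\overline{X(t)}=\frac{s_i-|s_i|\,\overline{X(t)}}{t+|s_i|}=\varepsilon_i\big(\hat\mu^i-\mu^i+O(\eta_i)\big).$$
Recall that $\varepsilon_i\le\eta$, $\overline{X(t)}=\mu^i+O(\eta)$ and $|\hat\mu^i-\mu^i|^2\le4\eta$. By Taylor expansion of $\log p_j$, the first term of $G_i$ equals
$$\varepsilon_id_i\Big(\sum_jv^i_j\log\frac{p_j(\hat\mu^i)}{p_j(\mu^i)}+O(\eta_i)\Big).$$
Replacing $v^i$ by $\hat v^i$ changes the sum by $O(\delta^2)=O(\eta)$. So the first term is
$$\varepsilon_id_i\big(L(\hat\mu^i,\hat v^i)-L(\mu^i,\hat v^i)+O(\eta_i)\big).$$

By (3.1), the second term of $G_i$ is $\varepsilon_id_i(L(\mu^i,\hat v^i)+O(\eta))$. Here we take $K$ so large that the rounding and logarithmic errors are at most $\eta\varepsilon_id_i$. This is possible because $\varepsilon_id_i\ge K\eta/2$.

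Adding the two terms and using the concavity of $L$,
$$G_i\ge\varepsilon_id_i\big((1-\delta)L(\mu^i,v^i)+\delta\lambda-C\eta_i\big).$$
The bracket is bounded. So, when summing over $l<i$, (5.3) lets us replace each $\varepsilon_l$ by $\varepsilon_i$ at a cost of $C\eta A_i$. Using (5.2) and $\sum_{l<i}d_l/t_l\le2\eta i$, we obtain
$$\sum_{l<i}G_l\ge A_i\Big(\delta\lambda-C\eta-C(1+\eta i)\frac n{t_i}\Big).$$

Take $\delta$ so small that $C\eta\le\delta\lambda/4$. The last term in the bracket tends to $0$ as $i\to\infty$, uniformly in $n$. Also $A_i\le K(1+\eta)^{2i}$. Hence there is $C_0=C_0(\delta,K)$, independent of $n$, $x$ and the regular word, such that
$$c_i:=\exp\Big(-C_0-\sum_{l<i}G_l\Big)\le\exp(-\delta\lambda A_i/2)\qquad(i\ge0).$$
In particular, $c_0=e^{-C_0}$.

For any word $b$ of length at most $d_i$, adding $s_i$ changes each profile along $b$ by at most $2\varepsilon_i$. Thus
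$$\Big|\log\frac{M_{X(t_i)+s_i}(b)}{M_{X(t_i)}(b)}\Big|\le C\eta A_i.$$
Since $\eta=\delta^2$, it follows for small $\delta$ that, for all such $b$,
$$c_iM_{X(t_i)}(b)\le M_{X(t_i)+s_i}(b),\qquad\text{and}\qquad c_{i+1}k^{|\omega_i|}\le1 .\tag{5.5}$$

**Step 3: from expectations to probabilities.** Fix $I\ge1$. Let $\mathcal W_i$ be the set of prefixes $b_0\cdots b_{i-1}$ of regular words. For $i\le I$ and $w\in\mathcal W_i$, define two probabilities.

* $u_i(w)$ is the probability that an individual of type $X(t_i)$ has a descendant with a word $b_i\cdots b_{I-1}$ such that $wb_i\cdots b_{I-1}\in\mathcal W_I$.
* $g_i(w)$ is the probability that an individual of type $X(t_i)+s_i$ has a descendant with a word $b_i\tilde b_i\cdots b_{I-1}\tilde b_{I-1}$, where $wb_i\cdots b_{I-1}\in\mathcal W_I$ and each $\tilde b_l$ has letter counts $\omega_l$.

Set both to zero outside $\mathcal W_i$. We prove by backward induction that $g_i\ge c_iu_i$ on $\mathcal W_i$. For $i=I$, both probabilities equal $1$ and $c_I\le1$.

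Let $i<I$ and $w\in\mathcal W_i$. By the branching property,
$$u_i(w)=\Phi_{X(t_i)}\big(u_{i+1}(w\,\cdot)\big),\qquad g_i(w)=\Phi_{X(t_i)+s_i}(f).$$
Here $f(b)=0$ if $wb\notin\mathcal W_{i+1}$, and otherwise
$$f(b)=\mathbb E\big[1-(1-g_{i+1}(wb))^N\big],\qquad N=N\big(X(t_{i+1})+s_i,\ \omega_i\big).$$
We have $1-(1-p)^N\ge Np/2$ whenever $Np\le1$. So the induction hypothesis and the second inequality in (5.5) give
$$f(b)\ge\tfrac12\,\mathbb E[N]\,c_{i+1}u_{i+1}(wb)=c_i\,\frac{M_{X(t_i)}(b)}{M_{X(t_i)+s_i}(b)}\,u_{i+1}(wb).$$
The number $c_i$ depends on $w$ but not on $b$. By the first inequality in (5.5), Lemma 5.2 applies and gives $g_i(w)\ge c_iu_i(w)$.

In particular, $g_0\ge c_0u_0\ge c_0u(x)$ for every $I$.

**Step 4: the new profiles.** Choose $i_1=i_1(n,\delta,K)$ such that $\varepsilon_i=\eta$ and $n/t_i\le\eta$ for $i\ge i_1$. Consider a type visited by a modified line during $b_i$ or $\tilde b_i$, with $i\ge i_1$. By (5.4), it has the form
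$$t\big(\mu+\eta\hat\mu+O(\eta^2)\big),\qquad\text{where }\mu=\overline{X(t)}\text{ for some }t\in[t_i,t_{i+1}].$$
Its profile is therefore
$$\mu^*+\Big(1-\frac{\eta\delta}{1+\eta}\Big)(\mu-\mu^*)+O(\eta^2).$$
This is within distance $r'$ of $\mu^*$ for a suitable $C_2=C_2(\nu,q)$.

The modified block $b_{i_1}$ starts by generation $2t_{i_1}$. So for every $I$, with probability at least $c_0u(x)$, some line reaches generation $t_I$ with its profile within distance $r'$ of $\mu^*$ from generation $2t_{i_1}$ onwards. These events decrease in $I$. König's lemma now gives $g(x)\ge c_0u(x)$. ∎

### 5.4 Proof of Proposition 5.1 when $\lambda>0$

Let $\mathcal F_n$ be generated by the tree up to generation $n$. Let $R_n$ be the event that some individual in generation $n$ starts a ray with a regular word. By §5.2, almost surely on $E_r$, the event $R_n$ holds for all large $n$.

Fix $n_1$. By the branching property, Lemma 5.3 and (5.1), for all large $n$,
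$$\mathbb P(E_{r'}\mid\mathcal F_n)\ge c_0\,\mathbb P(R_n\mid\mathcal F_n)\ge c_0\,\mathbb P\Big(\bigcap_{l\ge n_1}R_l\ \Big|\ \mathcal F_n\Big).$$
Let $n\to\infty$ and apply Lévy's zero–one law. Then take the union over $n_1$. This shows that $E_r\subset E_{r'}$ up to a null set.

Starting from $r=2$, the iterates of $r\mapsto(1-\delta^3/2)r+C_2\delta^4$ converge to $2C_2\delta$. So $E_{3C_2\delta}$ holds almost surely on survival. Since $\delta$ can be arbitrarily small, the proposition follows. ∎

## 6. Proof of Theorem 2

Assume $\lambda\ge0$.

### 6.1 The value of $\gamma$ and the upper bound

Lemma 2.3 gives $\gamma>\lambda$, and Lemma 2.2 gives $\gamma\le\log m$. Since $\gamma$ is attained, $\gamma=\log m$ holds exactly when some unconstrained maximiser satisfies $F_x\ge0$. By Lemma 2.2, this happens exactly when $m_*\ge1$. If $\lambda=0$, then $\log m_*<0$, so $0<\gamma<\log m$.

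On survival, let $x_n$ be a most frequent skeleton in generation $n$, rescaled to $[0,1]$. By Lemma 3.1, almost surely,
$$\frac1n\log Z(n)\le F_{x_n}(1)+o(1),\qquad\min_tF_{x_n}(t)\ge-o(1).$$
By upper semicontinuity, every limit point $x$ of $(x_n)$ satisfies $F_x\ge0$. Compactness and upper semicontinuity then give $\limsup n^{-1}\log Z(n)\le\gamma$.

### 6.2 Many individuals near $\mu^*$

Fix a small $r>0$. Let $\sigma_n$ be the first generation at or after $n$ that contains at least $\exp(n^{0.7})$ individuals of one common type with profile within distance $2r$ of $\mu^*$. This is a stopping time.

**Lemma 6.1.** *Almost surely on survival, $\sigma_n\le n+n^{0.9}$ for all large $n$.*

*Proof.* By (2.7) with $f=0$ and $g<0$ small,
$$\log\sum_jjp_j(\mu^*)=\max_vL(\mu^*,v)>\lambda\ge0 .$$
For small $r$, the weights $\tilde p_j=p_j(\mu^*)-2r$ for $j\in S$, with the remaining mass at $0$, therefore define a supercritical offspring law.

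Let $d=\lceil n^{3/4}\rceil$. Take an individual in generation at least $n$ with profile within distance $r$ of $\mu^*$. For large $n$, the profiles $\mu$ of its descendants stay within distance $2r$ for $d$ generations. Keep each brood of size $j$ with probability $\tilde p_j/p_j(\mu)\le1$. This produces $d$ generations of an ordinary Galton–Watson process with law $\tilde p$.

That process is supercritical with bounded offspring. So there is $c=c(r)>0$ such that, for large $n$, its generation $d$ has at least $e^{cd}$ members with probability at least $c$. These members have at most $(d+1)^{\#S}$ types. In that case at least $\exp(n^{0.7})$ of them share a type, and we call the trial a success.

Make one trial in each generation $n+id$, for $0\le i<n^{1/8}$, whenever a suitable individual exists. Each trial ends by the time the next one starts. So the probability that all these trials are available and all fail is at most $(1-c)^{n^{1/8}}$, which is summable in $n$. By Proposition 5.1, almost surely on survival, all the trials are available for large $n$. The Borel–Cantelli lemma finishes the proof. ∎

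### 6.3 The lower bound

Fix $\varepsilon>0$, and take $y$, $t_0$ and $c_1$ from Lemma 2.3. For a large target generation $n'$, put $n=\lceil t_0n'\rceil$.

Work on the event that $\sigma=\sigma_n\le n+n^{0.9}$. Let $x_0$ be a type as in the definition of $\sigma_n$. Put $T=\sigma/t_0$, so that $n'\le T=n'+o(n')$. Consider the path
$$x(t)=Ty(t/T)+x_0-\sigma\mu^*,\qquad\sigma\le t\le n'.$$
It starts at $x_0$, and $|x_0-\sigma\mu^*|\le2r\sigma$. By (2.1),
$$F_x(\sigma,t)\ge TF_y(t_0,t/T)-Cr(t-\sigma).$$
Choose $r$ with $Cr\le\min(c_1,\varepsilon)$. Then $F_x(\sigma,\cdot)\ge0$ and $F_x(\sigma,n')\ge(\gamma-2\varepsilon-o(1))n'$.

For large $n'$ we have $n^{0.7}\ge(n')^{2/3}$, so Lemma 3.2 applies at the stopping time $\sigma$. Hence
$$\mathbb P\big(\sigma_n\le n+n^{0.9},\ Z(n')<e^{(\gamma-3\varepsilon)n'}\big)\le e^{-\sqrt n}.$$
This is summable in $n'$. By the Borel–Cantelli lemma and Lemma 6.1, $\liminf n^{-1}\log Z(n)\ge\gamma-3\varepsilon$ almost surely on survival. Let $\varepsilon\downarrow0$.

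### 6.4 The branching number

By Lyons' theorem [Ly], the branching number of an infinite, locally finite tree is the reciprocal of its critical probability for Bernoulli bond percolation.

Keep each edge of the genealogical tree with probability $p$, and count only descendants joined to the starting individual by kept edges. Then (3.1) holds with $L+\log p$ in place of $L$. So do Lemmas 3.1 and 3.2, whose only probabilistic inputs are (3.1) and the branching property. Lemma 2.1 holds with $\Lambda+\log p$ in place of $\Lambda$.

If $\lambda+\log p<0$, the argument of §4.1 shows that the cluster of the root is almost surely finite.

If $\lambda+\log p>0$, choose $r$ so small that $\Lambda+\log p$ is bounded below by a positive constant within distance $2r$ of $\mu^*$. On the event $\sigma_n\le n+n^{0.9}$, apply Lemma 3.2 at time $\sigma_n$ to the straight path $t\bar x_0$, and let $n'\to\infty$. For large $n$, an infinite cluster exists with conditional probability at least $1-e^{-\sqrt n}$. By Lemma 6.1, one exists almost surely on survival.

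Applying Fubini's theorem for rational $p$, the critical probability is $e^{-\lambda}$ almost surely on survival. Theorem 2 is proved. ∎
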